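\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Idl}{Idl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\coz}{coz}
\DeclareMathOperator{\Coz}{Coz}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\title{Realizing $T_1$-spaces as maximal $d$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the maximal $d$-spectra of arithmetic frames are exactly the $T_1$-spaces, and that those of arithmetic frames with a unit are exactly the compact $T_1$-spaces. This settles the open problems of Bezhanishvili, Bhattacharjee, and Melzer. We also determine the spectra in the max-bounded and countably based cases. Finally, we show that every compact Hausdorff space is the space of maximal $d$-ideals of a Riesz space with a weak unit, and that this Riesz space cannot always be taken archimedean.
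\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Huijsmans and de Pagter \cite{HdP83} showed that the maximal $d$-ideals of an archimedean Riesz space with a weak unit form a compact Hausdorff space, and the same holds for archimedean $\ell$-groups \cite{BM18}. Mart\'inez and Zenk \cite{MZ03} carried the notion of a $d$-ideal over to an arbitrary arithmetic frame $L$, where it gives the sublocale $L_d$ of $d$-elements. Bhattacharjee \cite{Bha19} proved that the space $\max L_d$ of maximal $d$-elements is compact and $T_1$ when $L$ has a unit, and asked whether it must be Hausdorff. Bezhanishvili, Bhattacharjee, and Melzer \cite{BBM25} gave a counterexample, whose spectrum is a countably infinite set with the cofinite topology. They then asked which spaces occur as maximal $d$-spectra, and in particular whether all compact Hausdorff spaces do. They also asked whether the spectrum is always locally compact or coherent, and whether sobriety forces it to be Hausdorff.

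Stone spaces and compact Hausdorff quasi $F$-spaces are known to occur (see \cite{HVW87} and the end of \cite{BBM25}). More recently, Bezhanishvili, Bhattacharjee, Melzer, and Moshier \cite{BBMM26} realized all locally Stone spaces. They also realized all locally compact Hausdorff spaces after extending the $d$-nucleus to stably continuous frames, but the frames they use are not algebraic in general, and the problem for arithmetic frames was left open even for compact Hausdorff spaces.

Our aim is to solve the realization problem in full. We show that a space $X$ is homeomorphic to $\max L_d$ for some arithmetic frame $L$ iff $X$ is $T_1$ (Theorem~\ref{thm:T1}). The frame can be chosen with $L_d$ max-bounded iff $X$ is in addition locally bounded (Theorem~\ref{thm:maxbounded}), and with a unit iff $X$ is in addition compact (Theorem~\ref{thm:unit}). We also characterize the spaces for which countably many compact elements suffice (Theorem~\ref{thm:countable}). Returning to the origin of the subject, we prove that Riesz spaces with a weak unit yield exactly the compact Hausdorff spaces (Theorem~\ref{thm:riesz}). The archimedean case is different. Every compact metrizable space comes from an archimedean $\ell$-group with a strong unit (Theorem~\ref{thm:metrizable}), but among these spaces only the zero-dimensional ones come from archimedean Riesz spaces with a weak unit (Corollary~\ref{cor:arch}).

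We work with lattices of compact elements. The starting point is Wallman's representation of a $T_1$-space by maximal ideals \cite{Wal38}, which we combine with two constructions. The first makes every ideal a $d$-element without changing the space of maximal ideals, and the second deletes unwanted maximal ideals. Each generalizes the idea behind one of the two examples in \cite[Sec.~8]{BBM25}.

Section~\ref{sec:prelim} collects the background on distributive lattices, and Section~\ref{sec:constructions} develops the two constructions. The realization theorems are proved in Section~\ref{sec:realization}, and their countable version in Section~\ref{sec:countable}. In Section~\ref{sec:sober} we answer the questions on sobriety, local compactness, and coherence. Sections~\ref{sec:riesz} and~\ref{sec:arch} treat Riesz spaces and $\ell$-groups, and end with the problems that remain open for them.

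\section{Distributive lattices and the \texorpdfstring{$d$}{d}-nucleus}\label{sec:prelim}

In this section we express the maximal $d$-spectrum as a space of maximal ideals and recall Wallman's representation. The material is essentially known, and we include proofs of the forms that we need. Compact spaces are not assumed Hausdorff, $w(X)$ is the weight of a space $X$, and $\N=\{0,1,2,\dots\}$.

By a \emph{lattice} we mean a distributive lattice with $0$, possibly without a top. Homomorphisms preserve $0$. Ideals and filters are nonempty but need not be proper. We write $\Idl D$ for the frame of ideals of a lattice $D$, and $\Max D$ for the set of maximal proper ideals. A proper ideal $M$ is maximal iff
\begin{equation}\label{eq:max}
\text{for all $a\notin M$ and $b\in D$ there is $m\in M$ with $b\le a\vee m$.}
\end{equation}
Maximal ideals are prime, so
\[
a\mapsto\sigma(a)=\{M\in\Max D\mid a\notin M\}
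\]
is a homomorphism. We topologize $\Max D$ by the basis $\{\sigma(a)\mid a\in D\}$. This space is $T_1$ because distinct maximal ideals are incomparable.

A frame is \emph{max-bounded} if every element other than $1$ lies below a maximal such element. We call $D$ max-bounded if $\Idl D$ is. By Zorn's lemma, this holds whenever $D$ has a top.

Let $K(L)$ be the set of compact elements of a frame $L$. The frame is \emph{arithmetic} if $K(L)$ is join-dense and closed under binary meets. In that case $L\cong\Idl K(L)$. Conversely, $\Idl D$ is arithmetic for each lattice $D$, and its compact elements are the principal ideals. The pseudocomplement of $a\in L$ is denoted by $a^*$.

\begin{definition}[\cite{MZ03,Bha19}]
Let $L$ be an arithmetic frame.
\begin{enumerate}
\item The \emph{$d$-nucleus} is given by $da=\bigvee\{k^{**}\mid k\in K(L),\ k\le a\}$. Its fixpoints, the \emph{$d$-elements}, form the frame $L_d$.
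\item The \emph{maximal $d$-spectrum} $\max L_d$ is the set of maximal elements of $L_d\setminus\{1\}$, with open sets $\{m\mid a\nleq m\}$ for $a\in L$.
\item A \emph{unit} is an element $u\in K(L)$ with $u^{**}=1$.
\end{enumerate}
\end{definition}

A lattice is \emph{disjunctive} if whenever $a\nleq b$, there is $c$ with $a\wedge c\ne0$ and $b\wedge c=0$.

\begin{lemma}\label{lem:quotient}
Let $L$ be an arithmetic frame.
\begin{enumerate}
\item There are a lattice $D$ and an onto homomorphism $q:K(L)\to D$ such that
\begin{equation}\label{eq:q}
q(a)\le q(b)\iff a\le b^{**}.
\end{equation}
\item Every onto homomorphism $q:K(L)\to D$ with $D$ disjunctive and $q^{-1}(0)=\{0\}$ satisfies \eqref{eq:q}.
\item If an onto homomorphism $q:K(L)\to D$ satisfies \eqref{eq:q}, then $L_d\cong\Idl D$ and $\max L_d$ is homeomorphic to $\Max D$. Moreover, $L$ has a unit iff $D$ has a top.
\end{enumerate}
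\end{lemma}

\begin{proof}
(1) Since $(a\vee b)^*=a^*\wedge b^*$ and $(a\wedge b)^{**}=a^{**}\wedge b^{**}$, the relation $a^*=b^*$ is a congruence on $K(L)$. The quotient map satisfies \eqref{eq:q}.

(2) We have $a\le b^{**}$ iff every compact element disjoint from $b$ is disjoint from $a$. Since $q$ is onto and $q^{-1}(0)=\{0\}$, this says that every element of $D$ disjoint from $q(b)$ is disjoint from $q(a)$. In a disjunctive lattice, that means $q(a)\le q(b)$.

(3) Identify $L$ with $\Idl K(L)$. An ideal $I$ is a $d$-element iff, for $a,b\in K(L)$, from $b\in I$ and $a\le b^{**}$ it follows that $a\in I$. By \eqref{eq:q}, these are the ideals $q^{-1}[J]$ with $J\in\Idl D$. This gives the isomorphism. It restricts to a homeomorphism because $a\notin q^{-1}[J]$ iff $q(a)\notin J$. Finally, $u^{**}=1$ iff $a\le u^{**}$ for all compact $a$, that is, iff $q(u)$ is the top of $D$.
\end{proof}

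In particular, if $D$ is disjunctive, then $L=\Idl D$ satisfies $L=L_d$. Such frames are called \emph{Mart\'inez frames} in \cite[Thm.~3.1]{BHMW24b}.

\begin{definition}
Let $X$ be a topological space.
\begin{enumerate}
\item A \emph{lattice basis} of $X$ is a basis that contains $\varnothing$ and is closed under binary unions and intersections.
\item A lattice basis $B$ is a \emph{Wallman basis} if for all $U,V\in B$ and $x\in U$ there is $W\in B$ with $x\notin W$ and $V\subseteq U\cup W$.
\item An open set $U$ is \emph{bounded} if every open cover of $X$ has a finite subfamily covering $U$. The space is \emph{locally bounded} (see \cite{Lam75}) if its bounded open sets cover it.
\end{enumerate}
\end{definition}

Bounded open sets are closed under finite unions and open subsets. Compact spaces and locally compact spaces are locally bounded. For regular spaces, local boundedness is the same as local compactness, since a closed set contained in a bounded open set is compact.

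\begin{lemma}[cf.~\cite{Wal38}]\label{lem:wallman}
Let $B$ be a lattice basis of a $T_1$-space $X$. For $x\in X$ put $M_x=\{U\in B\mid x\notin U\}$.
\begin{enumerate}
\item If $B$ is a Wallman basis, then $x\mapsto M_x$ embeds $X$ in $\Max B$.
\item If all members of $B$ are bounded, then $B$ is a max-bounded Wallman basis, and this embedding is a homeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $M_x$ is a proper ideal, and it is maximal by \eqref{eq:max}. The map is one-to-one as $X$ is $T_1$, and it is an embedding because $M_x\in\sigma(U)$ iff $x\in U$.

(2) Let $U,V\in B$ and $x\in U$. The family $\{U\}\cup M_x$ covers $X$, so finitely many of its members cover $V$. Hence $B$ is a Wallman basis. If an ideal $I$ is contained in no $M_x$, then $I$ covers $X$, and boundedness gives $I=B$. Thus every proper ideal is contained in some $M_x$, which proves the remaining assertions.
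\end{proof}

\section{Spectra of maximal ideals}\label{sec:constructions}

Two things prevent Lemma~\ref{lem:wallman} from solving the realization problem. A basis need not be disjunctive, so its maximal ideals need not be $d$-elements. Also, $\Max B$ may be larger than $X$. In this section we remove both obstacles.

\begin{definition}
Let $D$ be a lattice of subsets of a set $S$, with $\varnothing\in D$ and $\bigcup D=S$. Define
\[
D^\sharp=\{(a\times\N)\cup F\mid a\in D\text{ and }F\subseteq S\times\N\text{ is finite}\}.
\]
\end{definition}

\begin{lemma}\label{lem:sharp}
\leavevmode
\begin{enumerate}
\item $D^\sharp$ is a disjunctive lattice of sets, and it has a top iff $D$ does.
\item $\Max D^\sharp$ is homeomorphic to $\Max D$, and $D^\sharp$ is max-bounded iff $D$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The family is closed under binary unions and intersections, and it is disjunctive because it contains all singletons. Each of $D$ and $D^\sharp$ has a top iff $S\in D$.

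(2) Since $\N$ is infinite, $p((a\times\N)\cup F)=a$ defines an onto homomorphism $p:D^\sharp\to D$. Let $I$ be an ideal of $D^\sharp$. Then $p[I]$ is an ideal of $D$, and we claim that it is proper if $I$ is. Suppose $p[I]=D$ and let $A\in D^\sharp$. Because $D$ is a directed cover of $S$, we have $A\subseteq a\times\N$ for some $a\in D$. Choose $A'\in I$ with $p(A')=a$. Then $A\subseteq a\times\N\subseteq A'$, so $A\in I$. This proves the claim.

Since $I\subseteq p^{-1}[p[I]]$, the map $J\mapsto p^{-1}[J]$ is an order-isomorphism from the proper ideals of $D$ onto a cofinal set of proper ideals of $D^\sharp$. Therefore it restricts to a bijection $\Max D\to\Max D^\sharp$, and one lattice is max-bounded iff the other is. The bijection is a homeomorphism because $A\notin p^{-1}[M]$ iff $p(A)\notin M$.
\end{proof}

\begin{remark}
If $D$ is the cofinite topology on $\N$, then $D^\sharp$ is isomorphic to the lattice of clopen Scott upsets in the non-Hausdorff example of \cite[Sec.~8]{BBM25}. The idea of placing infinitely many atoms over each point comes from that example.
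\end{remark}

\begin{theorem}\label{thm:reduction}
For every lattice $D$ there is an arithmetic frame $L$ such that
\begin{enumerate}
\item $L=L_d$ and $|K(L)|\le|D|+\aleph_0$;
\item $\max L_d$ is homeomorphic to $\Max D$;
\item $L$ is max-bounded iff $D$ is, and $L$ is compact iff $D$ has a top.
\end{enumerate}
\end{theorem}

\begin{proof}
For each pair $a\nleq b$ in $D$, choose a prime ideal containing $b$ and not $a$. Let $S$ be the set of chosen ideals, so $|S|\le|D|+\aleph_0$. The map $a\mapsto\{P\in S\mid a\notin P\}$ represents $D$ as a lattice of sets covering $S$. Put $L=\Idl D^\sharp$ and apply Lemmas~\ref{lem:quotient} and~\ref{lem:sharp}.
\end{proof}

The second construction rests on the fact that the chain $\N$ has no maximal ideals. An infinite chain is used in a similar way in \cite[Sec.~8]{BBM25} to produce an empty spectrum. Here we attach the chain along a sequence of filters, which lets us choose the points that survive.

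\begin{lemma}\label{lem:delete}
Let $D=F_0\supseteq F_1\supseteq F_2\supseteq\cdots$ be filters of a lattice $D$. Then
\[
D'=\{(a,n)\in D\times\N\mid a\in F_n\}
\]
is a sublattice of $D\times\N$, and $\Max D'$ is homeomorphic to the subspace
\[
\{M\in\Max D\mid M\cap F_n\ne\varnothing\text{ for all }n\}
\]
of $\Max D$.
\end{lemma}

\begin{proof}
We have $(0,0)\in D'$. If $(a,n),(b,k)\in D'$ and $k\le n$, then $a\vee b\in F_n$ and $a\wedge b\in F_k$. So $D'$ is a sublattice. For $J\in\Idl D$, put $J'=\{(a,n)\in D'\mid a\in J\}$. Since $D\times\{0\}\subseteq D'$, the map $J\mapsto J'$ is an order-embedding of $\Idl D$ in $\Idl D'$, and $J'$ is proper iff $J$ is.

Suppose $M\in\Max D$ contains an element $m_k\in F_k$ for each $k$. Let $(a,n)\in D'\setminus M'$ and $(b,k)\in D'$. By \eqref{eq:max}, $b\le a\vee m$ for some $m\in M$. Then
\[
(b,k)\le(a,n)\vee(m\vee m_k,k)\quad\text{and}\quad(m\vee m_k,k)\in M'.
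\]
Thus $M'$ is maximal.

Conversely, let $N\in\Max D'$. The ideals $I_k=\{(a,n)\in D'\mid n\le k\}$ form a strictly increasing sequence, because the filters are nonempty. Hence $N$ is contained in no $I_k$. As $N$ is a downset and the filters decrease, for each $k$ there is $m_k\in F_k$ with $(m_k,k)\in N$. The ideal $M=\{a\mid(a,0)\in N\}$ contains every $m_k$. For $(a,n)\in D'$ we have
\[
(a,0)\le(a,n)\le(a,0)\vee(m_n,n),
\]
so $N=M'$. It follows that $M$ is maximal.

Finally, the bijection $M\mapsto M'$ is a homeomorphism since $M'\in\sigma(a,n)$ iff $M\in\sigma(a)$.
\end{proof}

\section{Realization of \texorpdfstring{$T_1$}{T1}-spaces}\label{sec:realization}

We now prove the main results. They describe the maximal $d$-spectra of arbitrary arithmetic frames, of those with $L_d$ max-bounded, and of those with a unit. We write $X\cong Y$ when the spaces $X$ and $Y$ are homeomorphic.

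\begin{theorem}\label{thm:T1}
For a topological space $X$, the following are equivalent.
\begin{enumerate}
\item $X\cong\max L_d$ for some arithmetic frame $L$.
\item $X$ is $T_1$.
\item $X\cong\max L_d$ for some arithmetic frame $L$ with $L=L_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(3)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(2) follows from Lemma~\ref{lem:quotient}.

(2)$\Rightarrow$(3) The lattice $B$ of all open sets is a Wallman basis, as we may take $W=X\setminus\{x\}$. Let $F_0=B$, and for $n\ge1$ let $F_n$ be the filter of cofinite subsets of $X$. Each $M_x$ contains $X\setminus\{x\}$, so it meets every $F_n$.

Conversely, suppose $M\in\Max B$ contains a cofinite set $U$. If $M$ contained a neighborhood of each of the finitely many points outside $U$, then $X$ would belong to $M$. Therefore $M\subseteq M_x$ for some $x$, and so $M=M_x$. By Lemmas~\ref{lem:wallman}(1) and~\ref{lem:delete}, $X\cong\Max B'$. It remains to apply Theorem~\ref{thm:reduction} to $B'$.
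\end{proof}

\begin{theorem}\label{thm:maxbounded}
For a topological space $X$, the following are equivalent.
\begin{enumerate}
\item $X\cong\max L_d$ for some arithmetic frame $L$ with $L_d$ max-bounded.
\item $X$ is locally bounded and $T_1$.
\item $X\cong\max L_d$ for some max-bounded arithmetic frame $L$ with $L=L_d$ and $|K(L)|\le w(X)+\aleph_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) By Lemma~\ref{lem:quotient}, we may assume that $X=\Max D$ with $D$ max-bounded. Suppose the sets $\sigma(a_i)$ cover $X$. The ideal generated by the $a_i$ lies in no maximal ideal, so it is $D$. Thus each $b\in D$ is below a finite join of the $a_i$. This shows that every $\sigma(b)$ is bounded.

(2)$\Rightarrow$(3) Take a basis of cardinality $w(X)$. Its bounded members still form a basis. They generate a lattice basis $B$ of bounded sets with $|B|\le w(X)+\aleph_0$. By Lemma~\ref{lem:wallman}(2), $B$ is max-bounded and $X\cong\Max B$. Now apply Theorem~\ref{thm:reduction}.

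(3)$\Rightarrow$(1) is trivial.
\end{proof}

\begin{theorem}\label{thm:unit}
For a topological space $X$, the following are equivalent.
\begin{enumerate}
\item $X\cong\max L_d$ for some arithmetic frame $L$ with a unit.
\item $X$ is compact and $T_1$.
\item $X\cong\max L_d$ for some compact arithmetic frame $L$ with $L=L_d$ and $|K(L)|\le w(X)+\aleph_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) This is due to \cite{Bha19}. In our notation, $D$ has a top and so is max-bounded. By the previous proof, $X=\sigma(1)$ is bounded, that is, compact.

(2)$\Rightarrow$(3) By compactness, the basis $B$ of the previous proof contains $X$. Hence the frame supplied by Theorem~\ref{thm:reduction} is compact.

(3)$\Rightarrow$(1) The top of a compact arithmetic frame is a unit.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item We always have $w(\max L_d)\le|K(L)|$. So the bounds in Theorems~\ref{thm:maxbounded} and~\ref{thm:unit} are optimal for infinite $X$.
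\item In \cite[Sec.~6]{BBM25}, $\max L_d$ is identified with a space $\min Y_d$ of points of the Priestley dual of $L$. Thus the spaces of the form $\min Y_d$ are exactly the $T_1$-spaces.
\item The nucleus on stably continuous frames studied in \cite{BBMM26} agrees with $d$ on arithmetic frames, and its maximal spectrum is always $T_1$. Hence Theorem~\ref{thm:T1} also solves the representation problem posed there for stably continuous frames.
\end{enumerate}
\end{remark}

\section{Countably based frames}\label{sec:countable}

Theorem~\ref{thm:T1} does not bound $|K(L)|$ by the weight of $X$. In this section we determine when $K(L)$ can be countable, and deduce that such a bound fails in general.

\begin{definition}
Let $X$ be a topological space.
\begin{enumerate}
\item $X$ is a \emph{$G_\delta$-space} if each closed subset is a $G_\delta$. It is \emph{locally $G_\delta$} if it is covered by open subspaces that are $G_\delta$-spaces.
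\item For a family $\mathcal C$ of closed sets, $X_{\mathcal C}$ is the set $X$ with the topology generated by $\mathcal C$ and the open sets of $X$.
\end{enumerate}
\end{definition}

We use two standard facts. A subspace of a Polish space is Polish iff it is a $G_\delta$ \cite[Thm.~3.11]{Kec95}. If $X$ is Polish and $\mathcal C$ is a countable family of closed sets, then $X_{\mathcal C}$ is Polish \cite[Lems.~13.2 and 13.3]{Kec95}.

\begin{theorem}\label{thm:countable}
For a topological space $X$, the following are equivalent.
\begin{enumerate}
\item $X\cong\max L_d$ for some arithmetic frame $L$ with $K(L)$ countable.
\item $X$ is second countable, $T_1$, and locally $G_\delta$, and $X_{\mathcal C}$ is Polish for some countable family $\mathcal C$ of closed sets.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) We may assume that $X=\Max D$ with $D$ countable, so $X$ is second countable and $T_1$. By \eqref{eq:max},
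\[
\sigma(a)\cap\sigma(b)=\bigcup\{\sigma(b)\setminus\sigma(m)\mid m\in D,\ b\le a\vee m\}.
\]
Therefore each open subset of $\sigma(b)$ is an $F_\sigma$ in $\sigma(b)$, and $X$ is locally $G_\delta$.

View subsets $M$ of $D$ as points of the Polish space $2^D$. Being an ideal is a closed condition, and being proper is an open one. For fixed $a,b$, the condition that $a\in M$ or $b\le a\vee m$ for some $m\in M$ is open. Hence $\Max D$ is a $G_\delta$ in $2^D$. The induced topology is that of $X_{\mathcal C}$, where $\mathcal C=\{X\setminus\sigma(a)\mid a\in D\}$.

(2)$\Rightarrow$(1) A union of two open $G_\delta$-subspaces is a $G_\delta$-space, because a union of two $G_\delta$-sets is a $G_\delta$. Since $X$ is second countable, it is therefore the union of open $G_\delta$-subspaces $V_1\subseteq V_2\subseteq\cdots$. Call an open set \emph{small} if it is contained in some $V_n$.

For each pair of small sets $U,V$, fix open sets $W_k\subseteq V$ with $V\setminus U=\bigcap_{k\in\N}W_k$. Then $V\subseteq U\cup W_k$ for all $k$, and each point of $U$ lies outside some $W_k$. Start with a countable basis of small sets that contains $\varnothing$, every $V_n$, and every $V_n\setminus C$ with $C\in\mathcal C$. Close it under binary unions, binary intersections, and the passage from $U,V$ to the sets $W_k$. The result is a countable Wallman basis $B$ of small sets. By Lemma~\ref{lem:wallman}(1), we may regard $X$ as a subspace of $\Max B$.

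The topology that $X$ inherits from $2^B$ is generated by the members of $B$ and their complements. Each $C\in\mathcal C$ is open in it, as $C=\bigcup_n\bigl(V_n\setminus(V_n\setminus C)\bigr)$. So this topology arises from that of $X_{\mathcal C}$ by making countably many closed sets open, and hence it is Polish. Consequently, $X=\bigcap_{n\ge1}O_n$ for some open sets $O_1\supseteq O_2\supseteq\cdots$ of $2^B$. Put $F_0=B$ and
\[
F_n=\{U\in B\mid\sigma(V_n)\setminus\sigma(U)\subseteq O_n\}\qquad(n\ge1),
\]
where $\sigma$ is computed in $\Max B$. Each $F_n$ is a filter containing $V_n$, and these filters decrease. We show that $M\in\Max B$ meets all of them iff $M\in X$.

Suppose $M$ meets every $F_n$. As $M$ is proper and the members of $B$ are small, $V_n\notin M$ for all large $n$. For these $n$ we get $M\in O_n$, so $M\in X$. Conversely, let $M\in X$ and $n\ge1$. Since $O_n$ is a neighborhood of $M$ in $2^B$ and $\sigma$ is a homomorphism, there are $U\in B\setminus M$ and $U'\in M$ with $\sigma(U)\setminus\sigma(U')\subseteq O_n$. Choose $W\in M$ with $V_n\subseteq U\cup W$. Then
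\[
\sigma(V_n)\setminus\sigma(W\cup U')\subseteq\sigma(U)\setminus\sigma(U')\subseteq O_n,
\]
so $W\cup U'\in M\cap F_n$.

By Lemma~\ref{lem:delete}, $X\cong\Max B'$ for the countable lattice $B'$, and Theorem~\ref{thm:reduction} completes the proof.
\end{proof}

\begin{example}
Every Polish space satisfies (2). So does $\Q$, with $\mathcal C$ the family of singletons. A non-Borel subspace of $\R$ does not, since a one-to-one continuous image of a Polish space in $\R$ is Borel \cite[Thm.~15.1]{Kec95}. Such a subspace is a second countable maximal $d$-spectrum that requires uncountably many compact elements.
\end{example}

\section{Sobriety, local compactness, and coherence}\label{sec:sober}

We next answer the remaining questions of \cite{BBM25}. As there, a space is \emph{locally compact} if each point has a neighborhood base of compact sets. A $T_1$-space is \emph{sober} iff its irreducible closed sets are singletons, and it is \emph{coherent} iff the intersection of any two compact subsets is compact. It is shown in \cite[Sec.~8]{BBM25} that, when $L$ has a unit, $\max L_d$ is Hausdorff iff it has all three properties. We show that none of them can be dropped, using three familiar compact $T_1$-spaces.

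\begin{example}\label{ex:three}
\leavevmode
\begin{enumerate}
\item Let $X_1$ be $\N$ with the cofinite topology. All subsets are compact, so $X_1$ is locally compact and coherent. It is irreducible, and hence not sober.

\item Let $X_2=\Q\cup\{\infty\}$ be the one-point compactification of $\Q$. It is not locally compact because its open subspace $\Q$ is not. An irreducible closed set contains at most one rational, so it is finite, and hence a singleton. Thus $X_2$ is sober.

For coherence, it suffices to show that each compact $C\subseteq X_2$ is closed. This is clear if $\infty\notin C$. Otherwise, we need $C\cap\Q$ to be closed in $\Q$. Suppose a sequence $(c_n)$ in $C\cap\Q$ converges to $r\in\Q\setminus C$. The set $\{c_n\mid n\in\N\}\cup\{r\}$ is closed in $X_2$, so its intersection $\{c_n\mid n\in\N\}$ with $C$ is compact. This is impossible, as the latter set is not closed in $\Q$.

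\item Let $X_3=\N\cup\{p,p'\}$, where the points of $\N$ are isolated and a set containing $p$ or $p'$ is open iff it contains all but finitely many points of $\N$. This space has a basis of compact open sets, so it is locally compact. It is sober by the argument in (2). It is not coherent, since $\N\cup\{p\}$ and $\N\cup\{p'\}$ are compact and $\N$ is not.
\end{enumerate}
\end{example}

\begin{corollary}
For maximal $d$-spectra of arithmetic frames with a unit, sobriety, local compactness, and coherence are independent: all eight combinations occur. In particular, such a spectrum can be sober and locally compact, or sober and coherent, without being Hausdorff.
\end{corollary}

\begin{proof}
A finite disjoint union has one of the three properties iff every summand has it. Apply Theorem~\ref{thm:unit} to the disjoint unions of a point with any selection of the spaces in Example~\ref{ex:three}. The last assertion is witnessed by $X_3$ and $X_2$.
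\end{proof}

\section{Maximal \texorpdfstring{$d$}{d}-spectra of Riesz spaces}\label{sec:riesz}

In this section we show that, for locally compact Hausdorff spaces, the realizing frame can be the frame of ideals of a Riesz space.

Let $G$ be an abelian $\ell$-group. Its \emph{ideals} (convex $\ell$-subgroups) form an arithmetic frame $\mathfrak C(G)$. The compact elements are the principal ideals $G(f)$ with $f\ge0$, and $f\mapsto G(f)$ preserves binary joins and meets of such elements (see, e.g., \cite[Sec.~2]{BHMW24b}). If $G$ is a Riesz space, that is, a real vector lattice, these are its usual order ideals. The $d$-elements of $\mathfrak C(G)$ are the \emph{$d$-ideals}, and $G(u)$ is a unit iff $u$ is a \emph{weak unit}. We write $\Max_dG$ for $\max\mathfrak C(G)_d$ and put
\[
\sigma(f)=\{M\in\Max_dG\mid f\notin M\}\qquad(f\ge0).
\]
By Lemma~\ref{lem:quotient}, this map preserves binary joins and meets, and its image is a lattice basis.

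Suppose $G$ is an $\ell$-subgroup of $T^S$, where $T$ is a totally ordered abelian group. Let $\coz f=\{s\in S\mid f(s)\ne0\}$, and let $\Coz G$ be the lattice of all sets $\coz f$ with $f\in G$.

\begin{lemma}\label{lem:coz}
If $\Coz G$ is disjunctive, then $\Max_dG\cong\Max(\Coz G)$, and $G$ has a weak unit iff $\Coz G$ has a top.
\end{lemma}

\begin{proof}
The map $G(f)\mapsto\coz f$ is a well-defined onto homomorphism that sends only the zero ideal to $\varnothing$. Apply Lemma~\ref{lem:quotient}.
\end{proof}

We now obtain the lattice $B^\sharp$ by adding finitely supported infinitesimals to continuous functions. This is in the spirit of the $A+B$ construction for rings and its adaptation to $\ell$-groups in \cite{BHMW24b}.

\begin{lemma}\label{lem:riesz}
Every locally compact Hausdorff space $X$ is homeomorphic to $\Max_dE$ for some Riesz space $E$. If $X$ is compact, then $E$ can be chosen with a weak unit.
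\end{lemma}

\begin{proof}
Let $T=\R^2$ be ordered lexicographically, with the first coordinate dominant. For a compactly supported continuous $f:X\to\R$ and a finitely supported $g:X\times\N\to\R$, define $[f,g]\in T^{X\times\N}$ by
\[
[f,g](x,n)=(f(x),g(x,n)).
\]
These elements form a linear subspace $E$. We have $[f,g]^+=[f^+,g']$, where $g'(x,n)$ is $g(x,n)$, $g(x,n)^+$, or $0$ according as $f(x)$ is positive, zero, or negative. Since $g'$ is finitely supported, $E$ is a Riesz subspace.

The cozero sets of compactly supported continuous functions form a lattice basis $B$ of bounded subsets of $X$. Because
\[
\coz[f,g]=(\coz f\times\N)\cup\coz g,
\]
we have $\Coz E=B^\sharp$. By Lemmas~\ref{lem:coz}, \ref{lem:sharp}, and~\ref{lem:wallman}(2),
\[
\Max_dE\cong\Max B^\sharp\cong\Max B\cong X.
\]
If $X$ is compact, then $[1,0]$ is a weak unit.
\end{proof}

\begin{theorem}\label{thm:riesz}
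For a topological space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is compact Hausdorff.
\item $X\cong\Max_dE$ for some Riesz space $E$ with a weak unit.
\item $X\cong\Max_dG$ for some abelian $\ell$-group $G$ with a weak unit.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is Lemma~\ref{lem:riesz}, and (2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1) This is known (see \cite[p.~378]{Bha19}), and we recall the argument. Compactness follows from Theorem~\ref{thm:unit}. Given distinct $M,N\in\Max_dG$, choose $0\le f\in N\setminus M$ and $0\le g\in M\setminus N$. Since $f\le(f-g)^++g$, we have $M\in\sigma((f-g)^+)$. Likewise, $N\in\sigma((g-f)^+)$, and these two open sets are disjoint.
\end{proof}

\section{The archimedean case}\label{sec:arch}

The Riesz spaces of Lemma~\ref{lem:riesz} contain infinitesimals. In this last section we show that this cannot be avoided, even for $X=[0,1]$. On the other hand, archimedean $\ell$-groups realize all compact metrizable spaces.

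A compact Hausdorff space is \emph{regular Wallman} \cite{Ste68} if it has a lattice basis of regular open sets. Here the lattice operations are ordinary union and intersection. The link between $d$-ideals and regular open cozero sets goes back to \cite{BM18,BHMW24a}.

\begin{theorem}\label{thm:obstruction}
Let $G$ be an archimedean $\ell$-group with a weak unit $u$, and let $X=\Max_dG$.
\begin{enumerate}
\item Each $\sigma(f)$ is regular open. Hence $X$ is regular Wallman.
\item If $G$ is a Riesz space and $X$ has no family of $2^{\aleph_0}$ pairwise disjoint nonempty open sets, then $X$ is zero-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We first show that $\sigma(g)\ne\varnothing$ for $g>0$. Choose $n$ with $ng\nleq u$. Then $h=(u-ng)^+$ is disjoint from the nonzero element $(ng-u)^+$, so $G(h)^{**}$ is a proper $d$-ideal. As $G$ has a weak unit, this ideal is contained in some $M\in X$. Since $u\notin M$ and $u\le h+ng$, we get $g\notin M$.

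Now let $f,g\ge0$ and suppose $\sigma(g)\subseteq\cl\sigma(f)$. If $k\wedge f=0$, then the open set $\sigma(k)$ misses $\sigma(f)$, and hence it misses $\sigma(g)$. By the previous paragraph, $k\wedge g=0$. Therefore $g\in G(f)^{**}$, which gives $\sigma(g)\subseteq\sigma(f)$. Since the sets $\sigma(g)$ form a basis, $\intr\cl\sigma(f)=\sigma(f)$.

(2) Let $M\in\sigma(f)$. Since $X$ is compact and $T_1$, there is $0\le g\in M$ with $\sigma(f)\cup\sigma(g)=X$. For real $r>0$ put
\[
h_r=f-rg\quad\text{and}\quad Z_r=X\setminus\sigma(|h_r|).
\]
An ideal containing $h_r$ and $h_s$ with $r\ne s$ contains both $f$ and $g$. Thus the sets $Z_r$ are pairwise disjoint. By (1), each nonempty $Z_r$ has nonempty interior, so $Z_r=\varnothing$ for some $r$. Then $X$ is the disjoint union of $\sigma(h_r^+)$ and $\sigma(h_r^-)$, so both sets are clopen. From $h_r^-\le rg\in M$ and $h_r^+\le f$ we obtain $M\in\sigma(h_r^+)\subseteq\sigma(f)$.
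\end{proof}

\begin{corollary}\label{cor:arch}
\leavevmode
\begin{enumerate}
\item There is a compact Hausdorff space that is not the maximal $d$-spectrum of any archimedean $\ell$-group with a weak unit.
\item A compact Hausdorff space with the countable chain condition is the maximal $d$-spectrum of an archimedean Riesz space with a weak unit iff it is zero-dimensional.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Solomon \cite{Sol77} constructed a compact Hausdorff space that is not regular Wallman.

(2) Necessity follows from Theorem~\ref{thm:obstruction}(2). For sufficiency, take the locally constant real functions. Their cozero sets form the Boolean algebra of clopen sets, so Lemmas~\ref{lem:coz} and~\ref{lem:wallman}(2) apply.
\end{proof}

The proof of Theorem~\ref{thm:obstruction}(2) needs uncountably many scalars, and we now show that its conclusion fails for $\ell$-groups. Let $Q=\prod_{i\ge1}[0,1]$, with the metric $\|z-w\|=\max_i2^{-i}|z_i-w_i|$, and let $\pi_n:Q\to[0,1]^n$ be the projection. Let $H$ be the $\ell$-subgroup of $C(Q)$ generated by $1$ and the coordinate functions. It is countable, and we list the zero sets of its members as $Z_1,Z_2,\dots$. Each member of $H$ is a piecewise linear function of finitely many coordinates. Hence, for all large $n$, the set $Z_j$ is the preimage under $\pi_n$ of a compact polyhedron.

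\begin{lemma}\label{lem:perturb}
Let $X$ be compact metrizable, $e:X\to Q$ continuous, $k\ge1$, and $\varepsilon>0$. There is an embedding $e':X\to Q$, uniformly within $\varepsilon$ of $e$, such that
\[
e^{-1}(Z_j)\subseteq\intr\,(e')^{-1}(Z_j)\quad\text{for all }j\le k.
\]
\end{lemma}

\begin{proof}
Choose $n$ such that $2^{-n}<\varepsilon$ and $Z_j=\pi_n^{-1}(P_j)$ for compact polyhedra $P_1,\dots,P_k$. Triangulate $[0,1]^n$ so that each $P_j$ is a union of simplices (see \cite[Ch.~2]{RS72}). Let $\lambda_v$ be the barycentric coordinate function of a vertex $v$. For $0<\eta<1/(n+1)$ define
\[
\phi_\eta(z)=\frac{\sum_v(\lambda_v(z)-\eta)^+\,v}{\sum_v(\lambda_v(z)-\eta)^+}.
\]
The denominator is at least $1-(n+1)\eta$. So $\phi_\eta$ is a continuous self-map of $[0,1]^n$, and it tends uniformly to the identity as $\eta\to0$. Fix $\eta$ such that $\phi_\eta$ changes each coordinate by at most $\varepsilon$.

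Let $z\in P_j$, and let $\Delta\subseteq P_j$ be a simplex containing $z$. The points $w$ with $\lambda_v(w)<\eta$ for all vertices $v\notin\Delta$ form an open neighborhood of $z$, and $\phi_\eta$ maps it into $\Delta$. Thus $P_j\subseteq\intr\phi_\eta^{-1}(P_j)$.

Take any embedding $\iota:X\to Q$. Let $e'(x)$ consist of the $n$ coordinates of $\phi_\eta(\pi_ne(x))$ followed by the coordinates of $\iota(x)$. This map has the required properties.
\end{proof}

\begin{theorem}\label{thm:metrizable}
Every compact metrizable space $X$ is homeomorphic to $\Max_dG$ for some countable archimedean $\ell$-group $G$ with a strong unit.
\end{theorem}

\begin{proof}
We first construct an embedding $e:X\to Q$ for which every $e^{-1}(Z_j)$ is regular closed. Fix a metric on $X$ and an embedding $e_1:X\to Q$, and put $\delta_0=1$. Suppose the embedding $e_k$ is defined. Let $A_{j,k}=e_k^{-1}(Z_j)$, and let $N_{j,k}$ be the union of the open balls of radius $1/k$ centered in $A_{j,k}$. By compactness, there is $0<\delta_k\le\delta_{k-1}/2$ such that every map $e:X\to Q$ uniformly within $2\delta_k$ of $e_k$ satisfies:
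\begin{enumerate}[(i)]
\item $e(x)\ne e(y)$ whenever $x$ and $y$ are at distance at least $1/k$;
\item $e^{-1}(Z_j)\subseteq N_{j,k}$ for all $j\le k$.
\end{enumerate}
By Lemma~\ref{lem:perturb}, choose an embedding $e_{k+1}$ within $\delta_k$ of $e_k$ such that $A_{j,k}\subseteq\intr A_{j,k+1}$ for all $j\le k$.

The maps $e_k$ converge uniformly to a continuous map $e$, which is within $2\delta_k$ of $e_k$ for each $k$. By (i), $e$ is one-to-one, and hence an embedding. The set $A_j=\bigcup_{k\ge j}A_{j,k}$ is open. If $x\in A_j$, then $e_k(x)\in Z_j$ for all large $k$, so $e(x)\in Z_j$. On the other hand, (ii) gives $e^{-1}(Z_j)\subseteq\cl A_j$. Thus $e^{-1}(Z_j)=\cl A_j$ is regular closed.

Let $G=\{h\circ e\mid h\in H\}$. This is a countable $\ell$-subgroup of $C(X)$ containing $1$, so it is archimedean and has a strong unit. The cozero sets of $H$ include $\{z\mid z_i<r\}$ and $\{z\mid z_i>r\}$ for all rational $r$, so they form a lattice basis of $Q$. Consequently, $\Coz G$ is a lattice basis of $X$ consisting of regular open sets.

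This basis is disjunctive. Indeed, if $U\nsubseteq V$ in $\Coz G$, then $U\setminus\cl V$ is nonempty and open, so it contains a nonempty member of $\Coz G$. By Lemmas~\ref{lem:coz} and~\ref{lem:wallman}(2), $\Max_dG\cong\Max(\Coz G)\cong X$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:metrizable} strengthens the classical fact that compact metrizable spaces are regular Wallman \cite{SS68}. It also bears on the closing question of \cite{BHMW24a}, which asks, among other things, what can be said about the Yosida space of an archimedean $\ell$-group with a strong unit whose cozero sets are all regular open. An example in \cite{BHMW24b} shows that this space need not be zero-dimensional. The group above has Yosida space $X$, so every compact metrizable space occurs.
\end{remark}

The classification is complete for arithmetic frames, but our results on $\ell$-groups leave the following problems open.
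\begin{itemize}
\item Is every regular Wallman space the maximal $d$-spectrum of an archimedean $\ell$-group with a weak unit? The condition is necessary by Theorem~\ref{thm:obstruction}.
\item Which compact Hausdorff spaces without the countable chain condition come from archimedean Riesz spaces with a weak unit?
\item Which spaces come from Riesz spaces when no weak unit is required? They are Hausdorff by the proof of Theorem~\ref{thm:riesz}, and they include all locally compact Hausdorff spaces by Lemma~\ref{lem:riesz}.
\end{itemize}

\end{document}
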